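\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{{\bf T}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{CARTAN SUBALGEBRAS AND NON-\'ETALE GROUPOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kumjian--Renault theorem identifies separable Cartan pairs with twists over topologically principal \'etale groupoids. We remove the \'etale hypothesis. The abelian subalgebra then lies in the multiplier algebra, and the conditional expectation becomes an unbounded weight. We characterize the triples which arise from twisted, second countable, locally compact, Hausdorff, topologically principal groupoids with Haar system, and we recover the groupoid, the twist and the Haar system from the triple. We also show that the two algebras alone determine the twisted groupoid up to Morita equivalence, and that they do not determine the groupoid up to isomorphism.
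\end{abstract}

\maketitle

\section{Introduction}

The reduced crossed product of an action of a locally compact group on a space $X$ comes with a copy of $C_0(X)$. For a discrete group this copy is a subalgebra, while for a flow it consists only of multipliers. In either case one would like to recognize such a configuration among all pairs of C$^*$-algebras, and to read the dynamics from it.

For discrete dynamics this is achieved by the theory of Cartan subalgebras, which passed from von Neumann algebras \cite{FM} to C$^*$-algebras in the work of A.~Kumjian \cite{Ku} and J.~Renault \cite{Re08}. A Cartan subalgebra of $A$ is a regular maximal abelian subalgebra $B$ which contains an approximate unit of $A$ and is the range of a faithful conditional expectation. Renault's theorem \cite[Theorems 5.2 and 5.9]{Re08} says that the separable Cartan pairs are exactly the pairs $(C^*_r(G,\Sigma),C_0(G^{(0)}))$, where $\Sigma$ is a twist over a second countable, locally compact, Hausdorff, topologically principal \'etale groupoid $G$. Moreover the pair determines $(G,\Sigma)$.

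Most of these hypotheses have since been relaxed. Separability was removed in \cite{KM,Ra}. Noncommutative subalgebras are treated in \cite{Ex,KM}, non-Hausdorff groupoids in \cite{EP,Ta}, and larger isotropy in \cite{CRST,BFPR}. With a semigroup of normalizers as part of the data, T.~Bice, L.~O.~Clark, Y.-F.~Lin and K.~McCormick \cite{BCLM} reach all twisted Hausdorff \'etale groupoids. In all these results the groupoid is \'etale. This leaves out flows, actions of non-discrete groups, and foliations unless they are first reduced to a transversal. To my knowledge, no theorem of Kumjian--Renault type was available for them. The obstacle is basic. The algebra $C_0(G^{(0)})$ is no longer contained in $C^*_r(G,\Sigma)$ (compare the unitality criterion of \cite{BGP}), restriction to the unit space is unbounded, and there are no open bisections to support normalizers.

This paper treats arbitrary Haar systems. Our data are a C$^*$-algebra $A$, an abelian subalgebra $B$ of its multiplier algebra and a densely defined $B$-valued weight $P$. We define what it means for $P$ to be a \emph{Cartan weight}; the definition involves only $A$, $B$ and the Hilbert module of $P$. The main result, Theorem~\ref{main}, is that these triples correspond exactly, together with their isomorphisms, to the twisted second countable locally compact Hausdorff topologically principal groupoids with Haar system. When $P$ is a conditional expectation, it reduces to Renault's theorem.

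In the \'etale case the pair $(A,B)$ determines $P$. This is false in general, so we also ask what the pair alone remembers. Theorem~\ref{morita} shows that it determines the twisted groupoid up to Morita equivalence. An example built from the Cantor function shows that it does not determine the groupoid up to isomorphism, even among principal groupoids with trivial twist.

Germs of normalizers being unavailable, we take as arrows the unitary intertwiners between the representations obtained by localizing $P$ at the points of $\hat B$. The key fact is that a weak limit of such arrows is either an arrow or zero. Several ideas come from elsewhere. Topologizing a group through its regular representation goes back to A.~Weil \cite{We}. A.~Donsig and D.~Pitts \cite{DP} describe Kumjian's twist by weak$^*$ topologized eigenfunctionals. Operator-valued weights are due to U.~Haagerup \cite{Haa}, and were studied for C$^*$-algebras by J.~Kustermans \cite{Kus}. The trace formula behind our diagonal points belongs to the theory of measured groupoids \cite{Hah,Co}. Our use of the relative commutant in the basic construction is modelled on depth two inclusions \cite{EV}. Finally, there are duality theories for non-\'etale groupoids \cite{Pa,Ti}, but they take the pointwise product or a pseudo-multiplicative unitary as given, whereas here the pointwise structure has to be recovered.

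Section 2 sets up weights and their fields of representations. Section 3 establishes the properties of the canonical weight of a groupoid C$^*$-algebra. In Section 4 these properties become the definition of a Cartan weight, and the main theorem is proved. Section 5 compares two Cartan weights on the same pair. Section 6 contains the comparison with Renault's theorem and the examples.

\section{Operator-valued weights}

Throughout, $A$ is a separable C$^*$-algebra and $B=C_0(X)$ is a separable abelian sub-C$^*$-algebra of $M(A)$ such that $BA$ is dense in $A$. Representations of $A$ are non-degenerate, so they extend to $B$ and to the bounded Borel functions on $X$. Inner products are linear in the second variable, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{defn}
Let $\fn$ be a dense left ideal of $A$ with $\fn B\subset\fn$, and put $\fm=\operatorname{span}\fn^*\fn\subset\fn$. Let $P:\fm\to B$ be a linear map with dense range such that
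$$P(a^*a)\ge0,\qquad P(a^*cb)=P(a^*c)b\qquad(a,c\in\fn,\ b\in B).$$
Let $E$ be the Hilbert $B$-module obtained from $\fn$ and the inner product $P(a^*c)$. Let $\Lambda:\fn\to E$ be the canonical map, and let $\pi:A\to\cL(E)$ be left multiplication.

We call $P$ a \emph{weight} for $(A,B)$ if $E$ is separable, $\pi$ is non-degenerate and $\Lambda$ is closed. A \emph{core} is a subspace of $\fn$ which is dense for the graph norm $\|a\|+\|\Lambda(a)\|$. The weight is \emph{strongly faithful} if $\Lambda$ is injective and, for $m\in\fm$ and $x\in X$,
$$P(m^*m)(x)=0\ \Longrightarrow\ P(m)(x)=0 .$$
\end{defn}

If $\Lambda$ is injective, so is $\pi$. For a conditional expectation, the displayed implication follows from the Schwarz inequality.

The module $E$ is the space of continuous sections vanishing at infinity of a continuous field of non-zero separable Hilbert spaces $(H_x)_{x\in X}$. We write $\xi_x$, $T_x$, $\Lambda_x$ and $\pi_x$ for the localizations at $x$, and often omit the index on $T$. Every vector of $H_x$ is of the form $\xi_x$ with $\xi\in E$.

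Let $x_k\to x$. A bounded sequence $\zeta_k\in H_{x_k}$ converges \emph{weakly} to $\zeta\in H_x$ if $\ip{\xi_{x_k}}{\zeta_k}\to\ip{\xi_x}{\zeta}$ for all $\xi\in E$. It converges \emph{strongly} if in addition $\|\zeta_k\|\to\|\zeta\|$. Bounded sequences have weakly convergent subsequences. Operators of $\cL(E)$ preserve both kinds of convergence, and those of $\cK(E)$ turn weak convergence into strong convergence.

The next two notions will stand in for maximality and for normalizers. We put
$$D=\pi(B)'\cap\cL(E),\qquad \cD_x=\{T_x:T\in D\}''.$$

\begin{defn}
A point $x\in X$ is \emph{diagonal} if $H_x$ can be identified with $L^2(X,\mu)$, for a $\sigma$-finite Borel measure $\mu$, in such a way that $B$ acts by multiplication and
$$\|\pi_x(a)h\|_2^2=\int P(a^*a)\,|h|^2\,d\mu$$
for all $a\in\fn$ and all bounded Borel functions $h$ on $X$.
\end{defn}

In words, $\pi_x(B)''$ is maximal abelian and $P$ is the restriction of kernels to the diagonal. At such a point $\cD_x=\pi_x(B)''$.

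\begin{defn}
A \emph{cut-off} is an operator $T\in D$ such that $TE\subset\Lambda(\fn)$ and $\pi(A)T\subset\cK(E)$. We denote by $\cT$ the set of cut-offs.
\end{defn}

The model is the $B$-bimodule map $a\mapsto nP(n^*a)$ attached to a normalizer $n$ of a Cartan subalgebra.

Suppose that the diagonal points are dense. Then $D$ is abelian, because its commutators vanish on a dense set of fibres, and so $\cT$ is an ideal of $D$. For $T\in\cT$ the operator $\pi(a)T^*T\pi(a)^*=\pi(a)TT^*\pi(a)^*$ is compact. Hence $\pi(a)T^*$, $T\pi(a)$ and $T^*\pi(a)$ are compact too.

\begin{lem}\label{kernel}
Let $\rho$ be a representation of $A$ on a separable Hilbert space $H$, and let $S\subset X$ be Borel. Suppose that $\rho(1_S)H=L^2(S,\mu)$, with $\mu$ $\sigma$-finite and $B$ acting by multiplication. Suppose also that $\|\rho(a)\rho(h)\|_2^2=\int_SP(a^*a)|h|^2d\mu$ for all $a\in\fn$ and all bounded Borel $h$ vanishing off $S$.

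Then there is a Borel field of isometries $V_x:H_x\to H$, defined for almost all $x\in S$ and intertwining $\pi_x$ with $\rho$, such that for $a\in\fn$ and $\eta\in H$,
$$(\rho(1_S)\rho(a)^*\eta)(x)=\ip{V_x\Lambda_x(a)}{\eta}\quad\text{a.e.}$$
\end{lem}

\begin{proof}
On each subset of $S$ of finite measure, $\rho(a)$ is a Hilbert--Schmidt operator. So there is a Borel map $k_a:S\to H$, unique almost everywhere, with $(\rho(1_S)\rho(a)^*\eta)(x)=\ip{k_a(x)}{\eta}$. The hypothesis gives $\|k_a(x)\|=\|\Lambda_x(a)\|$ a.e. By uniqueness, $k_a$ is linear in $a$ and $k_{ca}=\rho(c)k_a$ a.e.

Choose a countable dense ${\bf Q}[i]$-subalgebra $A_0\subset A$ and a countable ${\bf Q}[i]$-subspace $\fn_0\subset\fn$ such that $A_0\fn_0\subset\fn_0$ and $\Lambda(\fn_0)$ is dense in $E$. Off one null set, the map $\Lambda_x(a)\mapsto k_a(x)$, $a\in\fn_0$, extends to an isometric intertwiner $V_x$. By approximation, $k_a(x)=V_x\Lambda_x(a)$ a.e.\ for each $a\in\fn$.
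\end{proof}

\section{The canonical weight of a twisted groupoid C$^*$-algebra}

We keep the conventions of \cite[Section 4]{Re08}; see also \cite{Re80}. Groupoids are second countable, locally compact and Hausdorff. A groupoid is \emph{topologically principal} if the units with trivial isotropy are dense.

Let $G$ be a groupoid with unit space $X$. A Haar system $\lambda$ is a continuous right invariant family of Radon measures $\lambda_x$ with support $G_x=s^{-1}(x)$. Let $\T\times X\to\Sigma\to G$ be a twist, and write $\dot\sigma$ for the image of $\sigma\in\Sigma$. Sections of the associated line bundle are functions on $\Sigma$ with $f(t\sigma)=\bar tf(\sigma)$ for $t\in\T$. The space $C_c(G,\Sigma)$ of compactly supported continuous sections is a $*$-algebra for
$$f*g(\sigma)=\int f(\sigma\tau^{-1})g(\tau)\,d\lambda_{s(\sigma)}(\dot\tau),\qquad f^*(\sigma)=\overline{f(\sigma^{-1})}.$$

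Let $H_x=L^2(G_x,\Sigma,\lambda_x)$ be the space of square-integrable sections over $G_x$. Let $E$ be the completion of $C_c(G,\Sigma)$ for the norm $\sup_x\|f\|_{H_x}$. Convolution defines a representation $\pi$ on $E$, and $A=C^*_r(G,\Sigma)$ is the completion for $\|\pi(f)\|$. The algebra $B=C_0(X)$ embeds non-degenerately in $M(A)$ by $bf=(b\circ r)f$ and $fb=f(b\circ s)$.

For $\sigma\in\Sigma$, the formula $(U_\sigma\eta)(\tau)=\eta(\tau\sigma)$ defines a unitary $U_\sigma:H_{s(\sigma)}\to H_{r(\sigma)}$ which intertwines the representations of $A$. We have $U_\sigma U_\tau=U_{\sigma\tau}$, $U_{t\sigma}=\bar tU_\sigma$ and
$$(f^**\eta)(\sigma)=\ip{f_{r(\sigma)}}{U_\sigma\eta}.$$
For $\xi,\eta\in E$, the function $\sigma\mapsto\ip{\xi_{r(\sigma)}}{U_\sigma\eta_{s(\sigma)}}$ is continuous, being a uniform limit of functions $f^**g$.

The following estimate does not use that $\lambda_x$ has full support. This will matter in Section 4.

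\begin{lem}\label{estimate}
Let $K\subset G$ be compact and put $C_K^2=\sup_x\lambda_x(K^{-1})$. If $\xi\in E$ vanishes off $K$ and $\eta\in H_y$, then
$$\int|\ip{\xi_{r(\sigma)}}{U_\sigma\eta}|^2\,d\lambda_y(\dot\sigma)\le C_K^2\|\xi\|^2\|\eta\|^2 .$$
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and invariance, the integrand is at most $\|\xi\|^2\int1_K(\dot\tau\dot\sigma^{-1})|\eta(\tau)|^2d\lambda_y(\dot\tau)$. Integrate in $\dot\sigma$ and use $\int1_K(\dot\tau\dot\sigma^{-1})\,d\lambda_y(\dot\sigma)=\lambda_{r(\tau)}(K^{-1})$.
\end{proof}

\begin{prop}\label{canonical}
Restriction to $X$ extends to a unique weight $P$ for $(A,B)$ having $C_c(G,\Sigma)$ as a core. It is strongly faithful and its module is $E$. For $a\in\fn$, $\eta\in H_y$ and $g\in L^\infty(G_y,\lambda_y)$,
\begin{align}
(\pi_y(a)^*\eta)(\sigma)&=\ip{\Lambda_{r(\sigma)}(a)}{U_\sigma\eta}\quad\text{a.e.},\label{conv}\\
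\|\pi_y(a)g\|_2^2&=\int (P(a^*a)\circ r)\,|g|^2\,d\lambda_y.\label{trace}
\end{align}
\end{prop}

\begin{proof}
Suppose that $f_n\in C_c(G,\Sigma)$ converges to $a$ in $A$ and to $\xi$ in $E$. Then $(\pi_y(a)^*\eta)(\sigma)=\ip{\xi_{r(\sigma)}}{U_\sigma\eta}$ a.e. The right-hand side is continuous and equals $\ip{\xi_y}{\eta}$ at $\sigma=y$. Since $\lambda_y$ has full support, $a=0$ if and only if $\xi=0$. Thus the inclusion $C_c(G,\Sigma)\to E$ has an injective closure $\Lambda$, which satisfies \eqref{conv}. By approximation, its domain $\fn$ is a left ideal and a right $B$-module, and $\Lambda$ respects both actions.

Evaluating \eqref{conv} at $y$ shows that $\pi_y$ is non-degenerate. So the closed submodule spanned by $\pi(A)E$ has full fibres, and it equals $E$.

For $m=\sum a_i^*c_i\in\fm$, formula \eqref{conv} shows that $\Lambda_y(m)$ has a continuous representative, necessarily unique. Its value at $y$ is $\sum\ip{\Lambda_y(a_i)}{\Lambda_y(c_i)}$, and we define $P(m)(y)$ to be this value. It vanishes when $\Lambda_y(m)=0$, which gives strong faithfulness. Finally, \eqref{trace} follows by applying \eqref{conv} to an orthonormal basis of $H_y$.
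\end{proof}

We call $P$ the \emph{canonical weight} of $(G,\lambda,\Sigma)$.

\begin{prop}\label{analysis}
Let $P$ be the canonical weight.
\begin{enumerate}
\item Multiplication by $\chi\in C_c(G)$ is a cut-off. The ranges of these operators contain $C_c(G,\Sigma)$, and the operators $\pi(a)\chi$ span a dense subspace of $\cK(E)$.
\item Every unit with trivial isotropy is a diagonal point.
\item If $G$ is topologically principal, then $\cD_x=L^\infty(G_x,\lambda_x)$ for every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Clearly $\chi\in D$, and $f=\chi f$ when $\chi=1$ on $\supp f$. If $f_n\to\xi$ in $E$, then $(\chi f_n)$ is a Cauchy sequence in $A$ by Lemma~\ref{estimate}. So $\chi\xi\in\Lambda(\fn)$.

Consider the compactly supported continuous kernels $k(\tau,\sigma)$, defined for $s(\tau)=s(\sigma)$, with $k(t\tau,t'\sigma)=\bar tt'k(\tau,\sigma)$. Uniform convergence with supports in a fixed compact set implies norm convergence of the associated fields of operators. By the Stone--Weierstrass theorem and a partition of unity, the kernels $f(\tau)\overline{g(\sigma)}$ of rank one operators span a dense subspace for this convergence. The change of variables $(\tau,\sigma)\mapsto(\tau\sigma^{-1},\sigma)$ shows that the same holds for the kernels $f(\tau\sigma^{-1})\chi(\dot\sigma)$ of the operators $\pi(f)\chi$. The two families therefore have the same closed span $\cK(E)$.

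(2) If $y$ has trivial isotropy, $r$ is injective on $G_y$. A Borel trivialization of the twist identifies $H_y$ with $L^2(X,r_*\lambda_y)$, and \eqref{trace} is the required formula.

(3) By (2), $D$ is abelian. By (1), $\cD_x$ contains the maximal abelian algebra $L^\infty(G_x,\lambda_x)$.
\end{proof}

\section{Cartan weights}

We now take these properties as axioms.

\begin{defn}\label{cartan}
A weight $P$ for $(A,B)$ is a \emph{Cartan weight} if
\begin{enumerate}
\item[(C1)] $P$ is strongly faithful;
\item[(C2)] the diagonal points are dense in $X$;
\item[(C3)] $\cD_x$ is maximal abelian in $\mathcal B(H_x)$ for every $x\in X$;
\item[(C4)] the elements $\Lambda^{-1}(T\xi)$, for $T\in\cT$ and $\xi\in E$, span a core, and $\pi(A)\cT$ generates $\cK(E)$ as a C$^*$-algebra.
\end{enumerate}
We then call $(A,B,P)$ a \emph{weighted Cartan pair}. An isomorphism of weighted Cartan pairs is an isomorphism of the algebras $A$ which preserves $B$, $\fn$ and $P$.
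\end{defn}

Roughly, (C2) replaces maximality of $B$, while (C3) and (C4) replace regularity; see Proposition~\ref{etale}. We record three consequences.
\begin{itemize}
\item The set $\cT E$ is total in $E$. Hence the image of the ideal $\cT$ is strongly dense in $\cD_x$.
\item The set $\pi_x(A)\cup\cD_x$ acts irreducibly on $H_x$. In particular, $\pi_x$ is irreducible when $x$ is diagonal.
\item For $T\in\cT$, the map $\xi\mapsto\Lambda^{-1}(T\xi)$ from $E$ to $A$ is bounded, by the closed graph theorem.
\end{itemize}

With Section 5 in view, we define arrows between two Cartan weights $P$ and $P'$ for the same pair $(A,B)$. Objects attached to $P'$ carry a prime.

Let $\Omega$ be the set of triples $z=(x,V,y)$, where $V:H'_y\to H_x$ is a contraction. We write $r(z)=x$, $s(z)=y$ and $U_z=V$. We give $\Omega$ the weakest topology for which $r$, $s$ and the \emph{coefficients}
$$z\mapsto\ip{\xi_{r(z)}}{U_z\eta_{s(z)}}\qquad(\xi\in E,\ \eta\in E')$$
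are continuous. Countably many coefficients suffice, so $\Omega$ is separable and metrizable. A diagonal argument shows that $(r,s):\Omega\to X\times X$ is proper, so $\Omega$ is locally compact.

Let $Z=Z(P,P')$ be the set of $(x,U,y)\in\Omega$ such that $U$ is unitary, intertwines $\pi'_y$ with $\pi_x$, and satisfies $U\cD'_yU^*=\cD_x$.

\begin{lem}\label{zeroone}
Suppose that $(x_k,U_k,y_k)\in Z$ converges in $\Omega$ to $(x,V,y)$, with $V\neq0$. Then $(x,V,y)\in Z$. Moreover, $U_k\zeta_k\to V\zeta$ strongly whenever $\zeta_k\to\zeta$ strongly, and likewise for the adjoints.
\end{lem}

\begin{proof}
The operator $V$ is an intertwiner, and $U_k\zeta_k\to V\zeta$ weakly whenever $\zeta_k\to\zeta$ strongly. Let $a\in A$, $S\in\cT$, $T\in\cT'$ and $\xi\in E$. Since $\pi'(a)T$ is compact, the vectors
$$\zeta_k=\pi'_{y_k}(a)\,T\,U_k^*\,S\xi_{x_k}$$
converge strongly to $\zeta=\pi'_y(a)TV^*S\xi_x$. Since $U_kTU_k^*\in\cD_{x_k}$ commutes with $S$, we have
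$$U_k\zeta_k=\pi_{x_k}(a)\,S\,(U_kTU_k^*)\xi_{x_k}.$$
This is the image of a bounded sequence under the compact operator $\pi(a)S$. So a subsequence converges strongly, necessarily to $V\zeta$. Hence $\|V\zeta\|=\|\zeta\|$; that is, $\zeta$ lies in $M=\ker(1-V^*V)$.

Letting $a$, $S$, $T$ and $\xi$ vary, we obtain
$$\cD'_yV^*H_x\subset M\subset V^*H_x.$$
Thus $M$ is non-zero and invariant under $\cD'_y$. It is also invariant under $\pi'_y(A)$, so $M=H'_y$. By symmetry $V^*$ is isometric as well, and $V$ is unitary.

The statement on strong convergence follows, since the norms converge. For $T\in D'$ and $S\in D$, we may therefore pass to the limit in $[U_kTU_k^*,S]=0$. By (C3), this gives $V\cD'_yV^*\subset\cD_x$. The reverse inclusion is symmetric.
\end{proof}

Thus $Z$ is open in its closure, hence locally compact, and composition and inversion of arrows are continuous. The coefficients belong to $C_0(Z)$. Indeed, the subset of $\Omega$ where a coefficient has modulus at least $\varepsilon$ is compact and contains no triple $(x,0,y)$.

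\begin{lem}\label{decay}
For $T\in\cT'$ and $\xi\in E$, the function $z\mapsto\|T^*U_z^*\xi_{r(z)}\|$ vanishes at infinity on $Z$.
\end{lem}

\begin{proof}
By density we may assume that $\xi=\pi(c)\zeta$. Then $T^*U_z^*\xi_{r(z)}=T^*\pi'(c)U_z^*\zeta_{r(z)}$. Approximating the compact operator $T^*\pi'(c)$ by sums of rank one operators reduces the claim to the case of coefficients.
\end{proof}

For the rest of this section $P'=P$.

\begin{defn}
The \emph{Weyl twist} of $(A,B,P)$ is the groupoid $\Sigma=Z(P,P)$, with the action $t(x,U,y)=(x,\bar tU,y)$ of $\T$. The \emph{Weyl groupoid} is $G=\Sigma/\T$.
\end{defn}

Both are second countable, locally compact, Hausdorff groupoids with unit space $X$. Non-vanishing coefficients trivialize $\Sigma\to G$ locally, so $\Sigma$ is a twist over $G$. We do not know yet that $s$ is open. If $y$ is diagonal, then $\pi_y$ is irreducible, so $y$ has trivial isotropy in $G$ and $r$ is injective on $G_y$.

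Guided by \eqref{conv}, we define for $a\in\fn$ and $\eta\in H_y$ a continuous section over $G_y$ by
$$\varphi_{a,\eta}(\sigma)=\ip{\Lambda_{r(\sigma)}(a)}{U_\sigma\eta}.$$
For $\eta\in E$, the same formula gives a continuous section over $G$.

Let $\Lambda(a)$ and $\eta$ run through countable dense subsets of $E$ and $H_y$. The resulting sections have no common zero on $G_y$, and they satisfy:
\begin{equation}\label{sep}
\text{if }\varphi_{a,\eta}(\sigma)=c\,\varphi_{a,\eta}(\tau)\text{ for all }a,\eta\text{ and one scalar }c,\text{ then }\dot\sigma=\dot\tau.
\end{equation}
Indeed, the relation extends to all $a\in\fn$ and $\eta\in H_y$. Replacing $a$ by $ab$ with $b\in B$ gives $r(\sigma)=r(\tau)$, and then $U_\sigma=cU_\tau$.

\begin{defn}
A Radon measure $\lambda$ on $G_y$ is a \emph{Plancherel measure at $y$} if there is a unitary $F:H_y\to L^2(G_y,\Sigma,\lambda)$ such that $F\cD_yF^*=L^\infty(G_y,\lambda)$ and
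$$F(\pi_y(a)^*\eta)=\varphi_{a,\eta}\qquad(a\in\fn,\ \eta\in H_y).$$
\end{defn}

Such a unitary is determined by $\lambda$. Since $\varphi_{ab^*,\eta}=(b\circ r)\varphi_{a,\eta}$, it carries $\pi_y(b)$ to multiplication by $b\circ r$.

\begin{lem}\label{plancherel}
\begin{enumerate}
\item There is at most one Plancherel measure at each point.
\item If $\lambda$ is a Plancherel measure at $r(\sigma)$, with unitary $F$, then its right translate by $\dot\sigma$ is a Plancherel measure at $s(\sigma)$, with unitary $(\tilde F\eta)(\tau\sigma)=(FU_\sigma\eta)(\tau)$.
\item There is a Plancherel measure at each diagonal point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\lambda_1,F_1)$ and $(\lambda_2,F_2)$ be given, and choose a Borel trivialization of the twist over $G_y$. The unitary $F_2F_1^*$ carries $L^\infty(\lambda_1)$ onto $L^\infty(\lambda_2)$. By von Neumann's point realization theorem, it has the form $\xi\mapsto c\,(\xi\circ\theta)$, where $c$ is a Borel function and $\theta$ is an isomorphism of measure classes. It fixes every $\varphi_{a,\eta}$. So \eqref{sep} gives $\theta=\mathrm{id}$, and then $c=1$, almost everywhere. Hence $\lambda_1=\lambda_2$.

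(2) This follows from $\varphi_{a,U_\sigma\eta}(\tau)=\varphi_{a,\eta}(\tau\sigma)$.

(3) Write $H_y=L^2(X,\mu)$ and apply Lemma~\ref{kernel} with $S=X$. The isometries $V_x$ are unitary, because $\pi_y$ is irreducible. It follows that $\pi_x(B)''$ is maximal abelian, hence equal to $\cD_x$. So $\sigma(x)=(x,V_x^*,y)$ belongs to $\Sigma$, and it is a Borel function of $x$.

Let $\lambda$ be the image of $\mu$ under the injective map $x\mapsto\dot\sigma(x)$, and put $(F\xi)(t\sigma(x))=\bar t\xi(x)$. By Lemma~\ref{kernel}, $F$ has the required properties. The measure $\lambda$ is Radon, since the continuous sections $\varphi_{a,\eta}$ are square-integrable and have no common zero.
\end{proof}

We write $\lambda_y$ and $F_y$ for the Plancherel measure and its unitary, when they exist. To reach the other points we take limits, and the next lemma prevents a loss of mass.

\begin{lem}\label{tight}
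For $\zeta\in E$ and $\varepsilon>0$, there is a compact set $K\subset G$ such that $\int_{G\setminus K}|F_y\zeta_y|^2d\lambda_y\le\varepsilon$ for all diagonal points $y$.
\end{lem}

\begin{proof}
Let $T\in\cT$, and let $C$ be the norm of the map $\xi\mapsto\Lambda^{-1}(T\xi)$. We first show that, for $y$ diagonal and $\eta\in H_y$,
\begin{equation}\label{bessel}
\int\|T^*U_\sigma\eta\|^2\,d\lambda_y(\dot\sigma)\le C^2\|\eta\|^2 .
\end{equation}
If $\|\xi\|\le1$ and $a=\Lambda^{-1}(T\xi)$, then
$$\int|\ip{\xi_{r(\sigma)}}{T^*U_\sigma\eta}|^2d\lambda_y(\dot\sigma)=\|\pi_y(a)^*\eta\|^2\le C^2\|\eta\|^2.$$
Apply this to $\xi=\sum_{i\le n}\xi^ib_i$, where $\|\xi^i\|\le1$, $b_i\in B_+$ and $\sum b_i\le1$. By regularity of measures and Fatou's lemma, the $b_i$ may be replaced by the indicator functions of a Borel partition of $X$. As $r$ is injective on $G_y$, every Borel partition of $G_y$ arises in this way. Hence
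$$\int\max_{i\le n}|\ip{\xi^i_{r(\sigma)}}{T^*U_\sigma\eta}|^2d\lambda_y(\dot\sigma)\le C^2\|\eta\|^2.$$
Letting $(\xi^i)$ run through a dense sequence in the unit ball of $E$ gives \eqref{bessel}.

The vectors $\zeta$ for which the lemma holds form a closed subspace of $E$. By (C4), it is enough to treat $\zeta=\pi(a)^*S\eta$, where $\Lambda(a)=T\xi$, $S,T\in\cT$ and $\xi,\eta\in E$. Since $T^*$ commutes with $U_\sigma SU_\sigma^*$,
$$|\varphi_{a,S\eta}(\sigma)|=|\ip{U_\sigma S^*U_\sigma^*\xi_{r(\sigma)}}{T^*U_\sigma\eta_y}|\le\|S^*U_\sigma^*\xi_{r(\sigma)}\|\,\|T^*U_\sigma\eta_y\|.$$
The first factor vanishes at infinity by Lemma~\ref{decay}. The second is bounded in $L^2(\lambda_y)$, uniformly in $y$, by \eqref{bessel}.
\end{proof}

\begin{prop}\label{system}
There is a Plancherel measure $\lambda_y$ at every $y\in X$. The family $(\lambda_y)$ is continuous and right invariant.
\end{prop}

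\begin{proof}
Let $(y_k)$ be a sequence of diagonal points converging to $y$. For $a\in\fn$ and $\eta\in E$ we have $\int|\varphi_{a,\eta}|^2d\lambda_{y_k}\le\|\pi(a)^*\eta\|^2$. So the $\lambda_{y_k}$ are uniformly bounded on compact sets. Let $\lambda$ be the vague limit of a subsequence; it is carried by $G_y$. We show that it is a Plancherel measure.

Let $\zeta=\sum\pi(a_i)^*\eta_i$ be a finite sum and put $\varphi=\sum\varphi_{a_i,\eta_i}$. By Lemma~\ref{tight},
$$\int|\varphi|^2d\lambda=\lim\int|\varphi|^2d\lambda_{y_k}=\lim\|\zeta_{y_k}\|^2=\|\zeta_y\|^2.$$
Hence $\zeta_y\mapsto\varphi$ extends to an isometry $F:H_y\to L^2(G_y,\Sigma,\lambda)$.

Let $T\in D$ be unitary. Then $F_{y_k}T_{y_k}F_{y_k}^*$ is multiplication by a function $g_k$ of modulus one. Along a further subsequence, $g_k\lambda_{y_k}$ converges vaguely to $g\lambda$ for some $g$ with $|g|\le1$. Lemma~\ref{tight} gives $T_y=F^*gF$. Since $T_y$ is isometric and $g$ is a contraction, $gF=FT_y$. In the same way $\bar gF=FT_y^*$.

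Let $\mathcal Z\subset L^\infty(G_y,\lambda)$ be the von Neumann algebra generated by the functions $g$ so obtained. It leaves $FH_y$ invariant, and its restriction to this subspace is $F\cD_yF^*$. By (C3), $\cD_y$ has a cyclic vector $\eta_0$, so $FH_y$ is the closure of $\mathcal ZF\eta_0$. It follows that $F\eta_0\ne0$ almost everywhere, and that the quotients $\varphi_{a,\eta}/F\eta_0$ are measurable for the $\sigma$-algebra of $\mathcal Z$. By \eqref{sep}, countably many of these quotients separate the points of a conull Borel subset of $G_y$. They therefore generate its Borel structure. Thus $\mathcal Z=L^\infty(G_y,\lambda)$ and $F$ is onto.

So $\lambda=\lambda_y$. By uniqueness, $\lambda_{y_k}\to\lambda_y$ for every sequence of diagonal points converging to $y$. As the diagonal points are dense, $y\mapsto\lambda_y(\chi)$ is continuous for each $\chi\in C_c(G)$. Invariance follows from Lemma~\ref{plancherel}.
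\end{proof}

By an isomorphism of triples $(G,\lambda,\Sigma)$ we mean a $\T$-equivariant isomorphism of the topological groupoids $\Sigma$ which preserves the Haar systems.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $(A,B,P)$ be a weighted Cartan pair. Its Weyl groupoid $G$ is topologically principal, and the Plancherel measures form a Haar system on it. There is a canonical isomorphism $j:C^*_r(G,\Sigma)\to A$ which carries $C_0(G^{(0)})$ onto $B$ and the canonical weight onto $P$.
\item Let $\Sigma$ be a twist over a second countable, locally compact, Hausdorff, topologically principal groupoid $G$ with Haar system $\lambda$. Then the canonical weight is a Cartan weight. The map $\sigma\mapsto(r(\sigma),U_\sigma,s(\sigma))$ is an isomorphism of $\Sigma$ onto the Weyl twist, and it carries $\lambda$ to the Plancherel measures.
\item Every isomorphism between the weighted Cartan pairs of two triples $(G,\lambda,\Sigma)$ as in \textup{(2)} is induced by a unique isomorphism of these triples.
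\end{enumerate}
\end{thm}

\begin{proof}
(1) We identify $H_y$ with $L^2(G_y,\Sigma,\lambda_y)$ by means of $F_y$. By Lemma~\ref{plancherel}, $U_\sigma$ becomes right translation, as in Section 3.

\smallskip\noindent\emph{The module.} Let $f\in C_c(G,\Sigma)$, and let $\zeta$ and $\varphi$ be as in the proof of Proposition~\ref{system}. The function
$$y\mapsto\|f_y-\zeta_y\|^2=\lambda_y\bigl(|f|^2-2\operatorname{Re}\bar f\varphi\bigr)+\|\zeta_y\|^2$$
is continuous. Since the vectors $\zeta_y$ are dense in $H_y$, $f$ is a continuous section of the field, and so $f\in E$. For $\chi\in C_c(G)$ we have $\chi\varphi\in C_c(G,\Sigma)$. Hence multiplication by $\chi$ preserves $E$ and belongs to $D$. The norm of $E$ can be computed on the diagonal points, so Lemma~\ref{tight} shows that $C_c(G,\Sigma)$ is dense in $E$.

\smallskip\noindent\emph{The algebra.} Since $\pi$ is faithful and $\pi_y(a)^*\eta=\varphi_{a,\eta}$, Lemma~\ref{estimate} gives
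\begin{equation}\label{compare}
\|a\|\le C_K\|\Lambda(a)\|\quad\text{if $a\in\fn$ and $\Lambda(a)$ vanishes off the compact set $K$.}
\end{equation}
Given $f\in C_c(G,\Sigma)$, choose $\chi\in C_c(G)$ with $\chi f=f$, and choose $\xi_n\in\operatorname{span}\cT E$ converging to $f$. Then $\chi\xi_n\in\operatorname{span}\cT E\subset\Lambda(\fn)$ and $\chi\xi_n\to f$. By \eqref{compare}, the sequence $\Lambda^{-1}(\chi\xi_n)$ is Cauchy. As $\Lambda$ is closed, $f=\Lambda(j(f))$ for a unique $j(f)\in\fn$. The formula $\pi_y(j(f))^*\eta=\varphi_{j(f),\eta}$ says that $\pi_y(j(f))$ is convolution by $f$.

The range of $j$ is a core. Indeed, for $T\in\cT$, each $\Lambda^{-1}(T\xi)$ is a limit in graph norm of elements $\Lambda^{-1}(Tf)$ with $f\in C_c(G,\Sigma)$. Now $Tf$ vanishes off $\supp f$, because $T$ acts by multiplication on each fibre. Choose $\chi$ equal to $1$ on $\supp f$, and $f_n\in C_c(G,\Sigma)$ converging to $Tf$ in $E$. By \eqref{compare}, $j(\chi f_n)\to\Lambda^{-1}(Tf)$ in graph norm.

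\smallskip\noindent\emph{The supports.} Let $W$ be a neighbourhood in $G$ of a unit $x$. Since $H_x\ne0$, there is a point $\gamma\in\supp\lambda_x$. Choose a neighbourhood $V$ of $\gamma$ with $V^{-1}V\subset W$, and $f\in C_c(G,\Sigma)$ supported in $V$ and non-zero at $\gamma$. The element $m=j(f)^*j(f)$ satisfies $P(m)(x)=\|f_x\|^2>0$. By (C1), $\Lambda_x(m)\neq0$. But $\Lambda_x(m)$ is the restriction of $f^**f$ to $G_x$, and this vanishes off $W$. Hence $\lambda_x(W)>0$, and $x\in\supp\lambda_x$.

By invariance, $\supp\lambda_y=G_y$ for all $y$. So $\lambda$ is a Haar system, and in particular $s$ and $r$ are open. The groupoid is topologically principal by (C2).

Since $\pi\circ j$ is the regular representation and $\pi$ is faithful, $j$ is an isometric $*$-homomorphism. Its range is dense, so it extends to an isomorphism of $C^*_r(G,\Sigma)$ onto $A$. This isomorphism carries $C_0(X)$ onto $B$, because $\pi_y(b)$ is multiplication by $b\circ r$. The two weights agree on a common core, hence coincide.

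\smallskip
(2) The axioms hold by Propositions~\ref{canonical} and~\ref{analysis}. The map $\iota:\sigma\mapsto(r(\sigma),U_\sigma,s(\sigma))$ is a continuous, injective, $\T$-equivariant homomorphism into the Weyl twist. Every point of the Weyl twist has a neighbourhood on which the coefficient of some $f,g\in C_c(G,\Sigma)$ does not vanish. The preimage of this neighbourhood lies over the compact support of $f^**g$. So $\iota$ is proper, and it is a homeomorphism onto a closed subset.

By \eqref{conv} and Proposition~\ref{analysis}(3), the image of $\lambda_y$ is the Plancherel measure at $y$. By (1) this measure has full support. Hence $\iota$ is onto.

\smallskip
(3) An isomorphism of weighted Cartan pairs induces a homeomorphism of the spectra and a compatible unitary between the modules. It therefore induces an isomorphism of the Weyl twists which preserves the Plancherel measures and is compatible with the maps $j$. Under the identification in (2), $j$ is the identity. Hence this construction is inverse to the one which sends an isomorphism of triples to the induced isomorphism of algebras.
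\end{proof}

\section{Cartan weights on the same pair}

An equivalence between two groupoids, in the sense of \cite{MRW}, is a locally compact space carrying commuting free and proper actions of them, whose moment maps are open and identify each orbit space with the unit space of the other groupoid. An equivalence of twists is an equivalence on which the two actions of $\T$ agree. Its quotient by $\T$ is then an equivalence of the underlying groupoids.

Let $P$ and $P'$ be Cartan weights for the same pair $(A,B)$. By Theorem~\ref{main}, we may write
$$A=C^*_r(G,\Sigma)=C^*_r(G',\Sigma'),$$
where $G$ and $G'$ both have unit space $X$. The twists act on $Z=Z(P,P')$ by composition. A priori, $Z$ could be empty.

\begin{lem}\label{exist}
If $y$ has trivial isotropy in $G'$, then $y\in s(Z)$.
\end{lem}

\begin{proof}
Choose a compact neighbourhood $V$ of $y$ in $G'_y$ and a continuous trivialization of $\Sigma'$ over $V$. Put $S=r(V)$. Choose $h_n\in C_c(X)$ with $0\le h_n\le 1$, decreasing to $1_S$ and with supports shrinking to $S$. Let $e$ be their limit in $A^{**}$. Then $\pi'_y(e)$ is the projection onto $L^2(V,\lambda'_y)$, so $e\neq0$.

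\smallskip\noindent\emph{Step 1: for every representation $\rho$ of $A$ on a space $H$, the closed span of $\rho(A)\rho(e)H$ carries a multiple of $\pi'_y$.}

The reduction of $G'$ to $S$ is the compact set $VV^{-1}\cong V\times V$. For $f\in C_c(G',\Sigma')$, put $k_f(v,v')=f(vv'^{-1})$. Every element of $C(V\times V)$ is of this form.

Fix a compact neighbourhood of $VV^{-1}$. For large $n$ it contains the support of $h_nfh_n$, and moreover $\limsup\|h_nfh_n\|_\infty\le\|k_f\|_\infty$. By Lemma~\ref{estimate}, $\|efe\|\le C\|k_f\|_\infty$ with $C$ independent of $f$. So $\Theta(k_f)=efe$ defines a bounded $*$-preserving map from $C(V\times V)$ to $A^{**}$. As $n\to\infty$, $k_{fh_ng}$ converges uniformly to the composition of the kernels $k_f$ and $k_g$ over $(V,\lambda'_y)$, while $efh_nge\to efege$ strongly. So $\Theta$ is multiplicative.

Let $p$ be the image under $\Theta$ of the constant kernel $1/\lambda'_y(V)$. It is a projection. We have $pap=\psi(a)p$ for $a\in A$, where $\psi$ is the vector state of $\pi'_y$ defined by the normalization of $1_V$. Since $\pi'_y$ is irreducible, the closed span of $\rho(A)\rho(p)H$ carries a multiple of $\pi'_y$. By the Stone--Weierstrass theorem, $BpB$ and $eAe$ have the same closed span. Hence that subspace contains $\rho(e)H$, which proves Step 1.

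\smallskip\noindent\emph{Step 2: some $\pi_x$ is a multiple of $\pi'_y$.}

Suppose that $\lambda_x(r^{-1}(S))=0$ for all $x$. For $f\in C_c(G,\Sigma)$, Dini's theorem gives $h_nf\to0$ in $E$. By Lemma~\ref{estimate}, $h_nf\to0$ in $A$. So $eA=0$, which is absurd.

Choose then $x$ with $\lambda_x(r^{-1}(S))>0$, and let $\eta$ be orthogonal to $\pi_x(A)\pi_x(e)H_x$. By \eqref{conv}, applied to countably many $a$, we have $U_\sigma\eta=0$ for almost all $\dot\sigma\in G_x\cap r^{-1}(S)$. So $\eta=0$. By Step 1, we can write $H_x=H'_y\otimes H_0$ and $\pi_x=\pi'_y\otimes1$.

\smallskip\noindent\emph{Step 3: conclusion.}

The point $y$ is diagonal for $P'$, so $H'_y=L^2(X,\nu)$ with $B$ acting by multiplication. Let $W\subset G_x$ be compact with $\lambda_x(W)>0$, and let $m=r_*(1_W\lambda_x)$, a finite measure on $X$. The projection $1_W$ commutes with $\pi_x(B)$. It is therefore given by a measurable field of projections on $H_0$ over $(X,\nu)$. Let $N:X\to\{0,1,\dots,\infty\}$ be the rank of this field, and let $(\eta_i)$ be an orthonormal basis of $H'_y$. By \eqref{trace}, for $a\in\fn$ and $h$ bounded and Borel,
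$$\int P(a^*a)|h|^2dm=\|\pi_x(a)\pi_x(h)1_W\|_2^2=\sum_i\int|h|^2\,|\pi'_y(a)^*\eta_i|^2\,N\,d\nu .$$
The left-hand side is finite and $\pi'_y$ is non-degenerate, so $N<\infty$ almost everywhere.

Choose $n\ge1$ such that $S_n=\{N=n\}$ is not $\nu$-null. For $h$ vanishing off $S_n$ we obtain
$$\|\pi'_y(a)h\|_2^2=\frac1n\int P(a^*a)|h|^2dm .$$
In particular, $m$ and $\nu$ are equivalent on $S_n$. So Lemma~\ref{kernel} applies to the weight $P$, the representation $\pi'_y$ and the measure $m/n$ on $S_n$. It gives a point $x'$ and an isometric intertwiner $U:H_{x'}\to H'_y$. Since $\pi'_y$ is irreducible, $U$ is unitary. It follows that $\pi_{x'}(B)''$ is maximal abelian, hence equal to $\cD_{x'}$. Thus $(x',U^*,y)\in Z$.
\end{proof}

\begin{lem}\label{lift}
Let $y_k\to y$, where each $y_k$ has trivial isotropy in $G'$. Then there is a relatively compact sequence $(z_k)$ in $Z$ with $s(z_k)=y_k$.
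\end{lem}

\begin{proof}
Lemma~\ref{exist} gives $z_k=(x_k,U_k,y_k)\in Z$, which we shall correct by elements of $\Sigma$. Choose $\chi\in C_c(G')$ with $0\le\chi\le1$, and $f\in C_c(G,\Sigma)$, such that $\pi'_y(f)\chi\ne0$. There is $\delta>0$ with $\|\pi'_{y_k}(f)\chi\|\ge\delta$ for large $k$.

The operator $U_k\chi U_k^*$ is multiplication by a function $g_k$ on $G_{x_k}$ with $0\le g_k\le1$. The Cauchy--Schwarz inequality gives
$$\delta^2\le\|\pi_{x_k}(f)g_k\|^2\le\Bigl(\sup_x\lambda_x(|f|)\Bigr)\sup_{s(\tau)=x_k}\int|f(\tau\sigma^{-1})|\,g_k(\dot\sigma)^2\,d\lambda_{x_k}(\dot\sigma).$$
So there are $\delta'>0$ and elements $\tau_k$ for which the last integral is at least $\delta'$. Replace $z_k$ by $\tau_kz_k$. With the new $x_k$, $U_k$ and $g_k$, we have $\int|f^*|g_k^2\,d\lambda_{x_k}\ge\delta'$.

The numbers $\lambda_x(\supp f^*)$ are bounded. By the Cauchy--Schwarz inequality again,
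$$\|\chi U_k^*\Lambda_{x_k}(f^*)\|=\|g_k\Lambda_{x_k}(f^*)\|$$
is bounded away from zero for large $k$. By Lemma~\ref{decay}, the $z_k$ stay in a compact set.
\end{proof}

\begin{thm}\label{morita}
Let $\Sigma$ and $\Sigma'$ be twists over second countable, locally compact, Hausdorff, topologically principal groupoids $G$ and $G'$ with Haar systems. Suppose that an isomorphism of $C^*_r(G,\Sigma)$ onto $C^*_r(G',\Sigma')$ carries $C_0(G^{(0)})$ onto $C_0(G'^{(0)})$. Then the twists $\Sigma$ and $\Sigma'$ are equivalent. In particular, $G$ and $G'$ are equivalent.
\end{thm}

\begin{proof}
Identify the two pairs, and let $Z=Z(P,P')$, where $P$ and $P'$ are the canonical weights. The actions of $\Sigma$ and $\Sigma'$ on $Z$ commute and agree on $\T$. The map $(\sigma,z)\mapsto(\sigma z,z)$ is a homeomorphism onto the closed set $\{(z',z):s(z')=s(z)\}$, with inverse $(z',z)\mapsto(z'z^{-1},z)$. So $\Sigma$ acts freely and properly, and its orbits are the fibres of $s$. The corresponding statement holds for $\Sigma'$. By symmetry, it remains to prove that $s:Z\to X$ is onto and open.

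Let $Y'$ be the dense set of points with trivial isotropy in $G'$. Surjectivity follows from Lemma~\ref{lift}. Let $C$ be a compact neighbourhood of $z\in Z$, and suppose that $s(C)$ is not a neighbourhood of $y=s(z)$. As $s(C)$ is closed, there is a sequence $y_k\in Y'\setminus s(C)$ converging to $y$. By Lemma~\ref{lift}, after passing to a subsequence, it lifts to a sequence $z_k$ converging to some $z'$. Put $\sigma=zz'^{-1}\in\Sigma$. The source map of $\Sigma$ is open, so along a further subsequence there are $\sigma_k\to\sigma$ with $s(\sigma_k)=r(z_k)$. Then $\sigma_kz_k\to z$. Hence $y_k\in s(C)$ for large $k$, a contradiction.
\end{proof}

\section{Examples of Cartan weights}

\subsection{Conditional expectations}

Suppose that $B\subset A$. A conditional expectation onto $B$ is then a weight with $\fn=A$. The next proposition shows that Theorem~\ref{main} contains Renault's theorem.

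\begin{prop}\label{etale}
A conditional expectation $P:A\to B$ is a Cartan weight if and only if it is faithful and $B$ is a Cartan subalgebra. In that case the Weyl groupoid is \'etale and the Plancherel measures are the counting measures.
\end{prop}

\begin{proof}
Suppose that $P$ is a Cartan weight, and write $A=C^*_r(G,\Sigma)$. For $b\in B\subset\fm$, $\Lambda(b)$ is a continuous section which agrees with $b$ on $X$. Since $b$ commutes with $B$, the open set $O$ where this section is non-zero consists of isotropy. The open set $s(O\setminus X)$ contains no point with trivial isotropy, so it is empty. Thus $O\subset X$. It follows that $X$ is open in $G$, and so $G$ is \'etale. The relation $P(b^*b)=|b|^2$ gives $\lambda_x(\{x\})=1$. Hence $\lambda$ consists of the counting measures, and $B$ is a Cartan subalgebra by \cite[Theorem 5.2]{Re08}.

For the converse, we use only the following facts, which precede the reconstruction theorem in \cite[Sections 4 and 5]{Re08}. A normalizer $n$ defines a partial homeomorphism $\alpha_n$ with domain $\{n^*n>0\}$, such that $n^*bn=(b\circ\alpha_n)n^*n$ there. We have $\alpha_{mn}=\alpha_m\alpha_n$ and $\alpha_{n^*}=\alpha_n^{-1}$. If $\alpha_n$ has trivial germ at a point $x$ of its domain, then $nb\in B$ for some $b\in B$ with $b(x)=1$. If the germ is not trivial, then $P(n)(x)=0$.

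It follows that the unit vectors $e_n=\Lambda_x(n)/\sqrt{n^*n(x)}$ are proportional or orthogonal, according as the germs of the $\alpha_n$ at $x$ agree or not. They are total in $H_x$, and $B$ acts on $e_n$ by the character $\alpha_n(x)$. Moreover,
\begin{equation}\label{state}
\ip{e_n}{\pi_x(a)e_n}=P(a)(\alpha_n(x))\qquad(a\in A).
\end{equation}
It suffices to check this when $a$ is a normalizer. Both sides then vanish unless $\alpha_a$ has trivial germ at $\alpha_n(x)$, and in that case $a$ may be replaced by an element $ab\in B$.

Take a countable dense $*$-semigroup of normalizers. By Baire's theorem, a dense set of points $x$ avoids the boundaries of the fixed point sets of the corresponding maps $\alpha_n$. For such $x$, orthogonal vectors $e_n$ from this semigroup have distinct characters. By \eqref{state}, $x$ is then diagonal, with $\mu$ a counting measure. This proves (C2), and (C1) is clear.

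The operator $T_n:\Lambda(a)\mapsto\Lambda(nP(n^*a))$ extends to a rank one operator on $E$. On each fibre it is zero or a multiple of the projection onto $e_n$, so it is a cut-off. These projections generate a maximal abelian algebra, which gives (C3). The elements $nn^*nb$ span a dense subspace of $A$. The operators $\pi(a)T_b$, with $a\in A$ and $b\in B$, generate $\cK(E)$. This gives (C4).
\end{proof}

\subsection{Crossed products by locally compact groups, and foliations}

Let a second countable locally compact group $\Gamma$ act on $X$, and suppose that the points with trivial stabilizer are dense. The triple formed by $C_0(X)\rtimes_r\Gamma$, $C_0(X)$ and evaluation at the identity of $\Gamma$ is a weighted Cartan pair. By Theorem~\ref{main}, it determines the transformation groupoid with its Haar system.

For example, take $\Gamma={\bf R}$. An isomorphism of transformation groupoids has the form $(u,x)\mapsto(c(u,x),\phi(x))$, where $c(\cdot,x)$ is a homeomorphism of ${\bf R}$ fixing $0$. It preserves the Haar systems exactly when $c(u,x)=\pm u$, with a locally constant sign. Thus \emph{two flows on connected spaces, each with a dense set of non-periodic points, are conjugate up to reversal of time if and only if their weighted Cartan pairs are isomorphic}.

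Similarly, let $(M,\mathcal F)$ be a foliated manifold whose holonomy groupoid is Hausdorff. The union of the leaves without holonomy is dense \cite{EMT}, so this groupoid is topologically principal. By Theorem~\ref{morita}, the pair $(C^*_r(M,\mathcal F),C_0(M))$ determines the holonomy groupoid up to topological equivalence. No transversal has to be chosen.

\subsection{Two groupoids with the same pair}

The weight cannot be omitted from Theorem~\ref{main}, and equivalence cannot be replaced by isomorphism in Theorem~\ref{morita}.

\begin{prop}
There are non-isomorphic principal groupoids $G$ and $G'$ with Haar systems such that the pairs $(C^*_r(G),C_0(G^{(0)}))$ and $(C^*_r(G'),C_0(G'^{(0)}))$ are isomorphic.
\end{prop}

\begin{proof}
Let the discrete group ${\bf Q}$ act on ${\bf R}$ by translation, and give $I=[0,1]$ Lebesgue measure. The principal groupoid $G_0=({\bf Q}\ltimes{\bf R})\times(I\times I)$ has the pair
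$$A_0=(C_0({\bf R})\rtimes_r{\bf Q})\otimes\cK(L^2(I)),\qquad B_0=C_0({\bf R}\times I).$$
Let $c:I\to I$ be the Cantor function. It takes a constant rational value $c_i$ on each interval $J_i$ complementary to the Cantor set, and $\bigcup J_i$ is conull. Let $(u_q)_{q\in{\bf Q}}$ be the canonical unitaries of the crossed product. The series $u=\sum_iu_{c_i}\otimes1_{J_i}$ converges strictly to a unitary of $M(A_0)$. For $b\in B_0$, the multiplier $ubu^*$ is the function $(v,w)\mapsto b(v-c(w),w)$, as one checks after multiplying by each $1\otimes1_{J_i}$.

Let $G$ and $G'$ be the reductions of $G_0$ to the open sets
$$X=(0,1)\times I,\qquad X'=\{(v,w):c(w)<v<1+c(w)\}.$$
Then $uC_0(X)u^*=C_0(X')$. The algebras $C^*_r(G)$ and $C^*_r(G')$ are the hereditary subalgebras of $A_0$ generated by $C_0(X)$ and $C_0(X')$. So conjugation by $u$ is an isomorphism of the two pairs.

Every source fibre of $G$ is a disjoint union of copies of $I$, so its connected components are compact. The source fibre of $G'$ at $(1/2,0)$ has the non-compact component $\{w:c(w)<1/2\}=[0,1/3)$. Hence $G$ and $G'$ are not isomorphic.
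\end{proof}

The twist is lost more easily. A non-trivial Hermitian line bundle $\ell$ over ${\bf S}^2$ defines the non-trivial twist $\ell\boxtimes\bar\ell$ over the pair groupoid ${\bf S}^2\times{\bf S}^2$. A Borel trivialization of $\ell$ identifies the resulting pair with the untwisted pair $(\cK(L^2({\bf S}^2)),C({\bf S}^2))$.

\subsection{Final remarks}

We have kept separability, the Hausdorff property and topological principality. Our results therefore do not subsume the extensions of Renault's theorem which drop one of these conditions for \'etale groupoids. The non-Hausdorff case would be of particular interest for foliations. It would also be useful to know whether the trace formula in the definition of a diagonal point follows from the other axioms once $\pi_x(B)''$ is maximal abelian for a dense set of points $x$.

\end{document}
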